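\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Li}{\mathcal L}
\newcommand{\mcg}{\operatorname{\mathcal{MCG}}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Quasi-isometric embeddings of the braid groups of covering spaces, and a formula for word length in surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected surface of finite type, orientable or not, and let $\widetilde M$ be a $d$-fold covering of $M$. Gon\c{c}alves and Guaschi proved that lifting braids embeds $B_n(M)$ in $B_{dn}(\widetilde M)$. We show that this embedding is always quasi-isometric. The analogous theorems for mapping class groups do not imply this, since surface braid groups can be exponentially distorted in mapping class groups. The main step is a length formula: up to multiplicative and additive constants, the word length of a surface braid is the word length of its mapping class plus its displacement in the universal covering of the surface.
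\end{abstract}

\section{Introduction}

Artin defined the braid groups $B_n$ of the disc in 1925~\cite{A}, and their description in terms of configuration spaces~\cite{FN} makes sense on any connected surface $M$. For $n\in\N$, put
\[
F_n(M)=\{(x_1,\ldots,x_n)\in M^n \mid x_i\neq x_j \text{ for } i\neq j\},\qquad D_n(M)=F_n(M)/S_n.
\]
The fundamental groups of these spaces are the \emph{pure braid group} $P_n(M)$ and the \emph{braid group} $B_n(M)$. If $p\colon\widetilde M\to M$ is a connected $d$-fold covering, then $X\mapsto p^{-1}(X)$ maps $D_n(M)$ to $D_{dn}(\widetilde M)$, and so induces a homomorphism
\[
\psi\colon B_n(M)\longrightarrow B_{dn}(\widetilde M).
\]
Gon\c{c}alves and Guaschi proved that $\psi$ is injective~\cite[Theorem~1]{GG}. They used this to classify the finite subgroups of the braid groups of the projective plane, and to prove linearity in low genus. For orientable double coverings, injectivity has recently been extended to surfaces of infinite type~\cite{CHJMQ}.

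Injectivity says that a braid cannot be undone by lifting it and then moving the $dn$ strings independently. In this paper, we show that it cannot even be shortened by more than a bounded factor. We write $|g|$ for the word length of an element of a finitely generated group, with respect to a fixed finite generating set. The following result is proved in Section~\ref{sec:length}.

\begin{thm}\label{th:main}
Let $M$ be obtained from a compact, connected surface by deleting finitely many (possibly no) interior points. Let $\widetilde M\to M$ be a connected $d$-fold covering, and let $n\in\N$. Then there exists $C\geq1$ such that
\[
C^{-1}|\beta|\leq|\psi(\beta)|\leq C|\beta|\qquad\text{for all $\beta\in B_n(M)$.}
\]
Thus $\psi$ is a quasi-isometric embedding of $B_n(M)$ in $B_{dn}(\widetilde M)$.
\end{thm}

The hypotheses are exactly those of~\cite[Theorem~1]{GG}. In particular, the covering need not be regular and the surfaces need not be orientable, so we obtain:

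\begin{cor}
The $n$-string braid group of a non-orientable surface of finite type is an undistorted subgroup of the $2n$-string braid group of its orientable double covering.
\end{cor}

The closest earlier results of which we are aware concern mapping class groups. They are due to Rafi and Schleimer, and to Katayama and Kuno, respectively.

\begin{thm}[\cite{RS,KK}]\label{th:known}\mbox{}
\begin{enumerate}[(a)]
\item A finite covering of orientable hyperbolic surfaces of finite type induces a quasi-isometric embedding of their mapping class groups.
\item If $N$ is a non-orientable surface of finite type other than the closed Klein bottle, then taking orientation-preserving lifts embeds the mapping class group of $N$ quasi-isometrically in that of its orientable double covering.
\end{enumerate}
\end{thm}

Let $X\in D_n(M)$ be the base point, let $\mcg(M,n)$ be the group of isotopy classes of homeomorphisms of $\operatorname{int}(M)\setminus X$, and let $\overline\beta\in\mcg(M,n)$ be the mapping class of a braid $\beta$. Theorem~\ref{th:known} bounds $|\psi(\beta)|$ from below in terms of $|\overline\beta|$. This suffices for the projective plane and for the pair of pants. In general it does not, because $|\overline\beta|$ may be as small as a multiple of $\log|\beta|$. Indeed, Broaddus, Farb and Putman showed that the braid groups of a closed orientable surface of genus at least two are at least exponentially distorted in the corresponding mapping class groups~\cite{BFP}.

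Our second result identifies what the mapping class group fails to measure. Suppose that $M$ is compact and that $\chi(M)\leq0$. Give $M$ a flat or hyperbolic metric with geodesic boundary, so that its universal covering $E$ is a convex subset of the Euclidean or hyperbolic plane. A braid $\beta$ is traced out by $f_t(X)$ for some isotopy $(f_t)_{t\in[0,1]}$ of $M$ that starts at the identity and fixes $\partial M$. Let $(F_t)$ be the lift to $E$ that starts at the identity. The \emph{displacement} of $\beta$ is
\[
\disp(\beta)=\inf_{(f_t)}\ \sup_{z\in E}\ \dist(z,F_1(z)).
\]
We write $A\preceq B$ if $A\leq CB+C$ for a constant $C$ that is independent of the group elements under consideration, and $A\asymp B$ if $A\preceq B$ and $B\preceq A$.

\begin{thm}\label{th:length}
Let $M$ be a compact, connected surface with $\chi(M)\leq0$, and let $n\in\N$. Then
\[
|\beta|\asymp|\overline\beta|+\disp(\beta)\qquad\text{for $\beta\in B_n(M)$.}
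\]
\end{thm}

Neither term may be omitted in general. The second is needed by~\cite{BFP}, and the first is needed because the powers of a standard generator $\sigma_1$ have bounded displacement.

In Section~\ref{sec:disp}, we show that lifting a braid changes its displacement by a bounded amount. We also show that $\beta$ is a product of $\preceq\disp(\beta)$ factors, each of which either belongs to a fixed finite set or is supported in a fixed disc. This rests on a version of Militon's fragmentation theorem~\cite{Mi}, and gives no control on the lengths of the factors. The heart of the proof is to show that the factors may then be shortened, without changing their number, until their total length is controlled by their number and by $|\overline\beta|$. The tools for this are developed in Section~\ref{sec:rect} and applied in Section~\ref{sec:length}.

\section{The displacement of a surface braid}\label{sec:disp}

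In this section, $M$ is compact and connected, and $\chi(M)\leq0$. Let $\Li(M)$ be the group of homeomorphisms of $E$ that commute with the covering transformations and fix $\partial E$ pointwise. For $F\in\Li(M)$, put $\|F\|=\sup_z\dist(z,F(z))$, and let $f$ denote the induced homeomorphism of $M$.

The geodesic homotopy joins $f$ to the identity, so $f$ is isotopic to the identity relative to $\partial M$~\cite{E}. The group of all such homeomorphisms is simply connected unless $M$ is the torus or the Klein bottle, in which case evaluation at a point identifies its fundamental group with the centre of $\pi_1(M)$~\cite{H1,H2,H3}. It follows that $\Li(M)$ is its universal covering group. Hence $B_n(M)$ is the group of path components of the subgroup $\Li(M,X)$ defined by $f(X)=X$. The braid \emph{represented} by $F\in\Li(M,X)$ is traced out by any path in $\Li(M)$ from the identity to $F$, and $\disp(\beta)$ is the infimum of $\|F\|$ over the representatives of $\beta$. In particular, displacement is subadditive, so
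\begin{equation}\label{eq:easy}
\disp(\beta)\preceq|\beta|.
\end{equation}

\subsection{The behaviour of displacement under coverings}

We give a finite covering $\widetilde M$ the lifted metric. Then $\Li(M)\subset\Li(\widetilde M)$, and a representative of $\beta$ also represents $\psi(\beta)$.

\begin{lem}\label{lem:cover}
There exists $c>0$ such that for all $\beta\in B_n(M)$,
\[
\disp(\psi(\beta))\leq\disp(\beta)\leq\disp(\psi(\beta))+2c.
\]
\end{lem}

\begin{proof}
Only the second inequality needs proof. Decompose $M$ into triangles, allowing identifications of their sides, so that the vertices are the points of $X$ and one point on each boundary component. Lift this decomposition to $E$, and let $c$ bound the diameters of the lifted triangles. The complement of the vertices in $M$ has an auxiliary complete hyperbolic metric in which the triangles are ideal. We may choose a representative $F$ of $\beta$ that sends every edge to a geodesic of this auxiliary metric.

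Let $F'\in\Li(\widetilde M)$ be any representative of $\psi(\beta)$. Then $F$ and $F'$ are isotopic through homeomorphisms of $E$ that all agree on the vertices. So if $e$ is an edge in $E$, the arcs $F(e)$ and $F'(e)$ have the same ends, and are properly homotopic in the complement of the vertices. Geodesics minimise intersection numbers, so $F'(e)$ meets every edge that $F(e)$ crosses. Therefore $F(e)$ lies in the $c$-neighbourhood of $F'(e)$.

Now let $z$ be a point of a triangle $T\subset E$. Then $F(\partial T)$ lies in the ball of radius $\|F'\|+2c$ about $z$. Balls in the plane are convex, so this ball also contains $F(T)$. Hence $\|F\|\leq\|F'\|+2c$.
\end{proof}

\subsection{The decomposition of a braid into disc braids}

Fix a closed disc $\Delta\subset\operatorname{int}(M)$ whose interior contains $X$, and let $H$ be the image of $B_n=B_n(\Delta)$ in $B_n(M)$.

\begin{prop}\label{prop:decomp}
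There is a finite subset $\Sigma\subset B_n(M)$ such that every $\beta\in B_n(M)$ may be written as
\begin{equation}\label{eq:decomp}
\beta=g_0s_1g_1\cdots s_mg_m,\qquad g_i\in H,\quad s_i\in\Sigma,\quad m\preceq\disp(\beta).
\end{equation}
\end{prop}

We first prove the corresponding statement for homeomorphisms. Given a finite family $\mathcal U$ of open discs in $M$, call $F\in\Li(M)$ \emph{elementary} if it is obtained by lifting an isotopy that starts at the identity and is stationary outside some $U\in\mathcal U$.

\begin{lem}\label{lem:frag}
There exist a triangulation of $M$ and a finite family $\mathcal U$ of open discs, each a union of open simplices, such that every $F\in\Li(M)$ is a product of $\preceq\|F\|$ elementary elements.
\end{lem}

In essence this is a theorem of Militon~\cite[Theorem~2.3]{Mi}. We include a proof because we need it in $\Li(M)$, and for non-orientable surfaces as well. The idea of pushing back the outermost arcs in parts~(a) and~(b) is his. Part~(c) uses the disc flow of Hass and Scott~\cite{HS}.

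\begin{proof}[Proof of Lemma~\ref{lem:frag}]
We reduce $F$ to the identity by multiplying it on the left by elementary elements, whose number we call the \emph{cost}. The family $\mathcal U$ will be enlarged finitely many times, independently of $F$. Each elementary element has bounded displacement, so after a cost $\preceq\|F\|$, the new displacement is still $\preceq\|F\|$.

Start with the interiors of discs and half-discs that cover $M$. By local fragmentation~\cite{EK}, all sufficiently small elements of $\Li(M)$ then have bounded cost. We may therefore make curves polygonal and put them in general position, and any fixed element of $\Li(M)$ has finite cost.

We shall use the following operation. Let $c$ be a fixed union of disjoint two-sided essential curves or proper arcs, and let $\gamma$ be an embedded $1$-manifold transverse to $c$. A \emph{return} is an arc of the preimage of $\gamma$ in $E$ whose ends lie on the same component of the preimage of $c$, and which meets that preimage nowhere else. In the surface obtained by cutting $M$ along $c$, a return projects to a simple arc that is homotopic into the boundary, and so cuts off a disc. These discs are nested or disjoint.

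Having chosen at most one side of each component of $c$, we \emph{push} the returns on these sides by moving each across its disc to an arc that runs parallel to $c$, just on the other side. This removes their ends from $\gamma\cap c$ and creates no new intersections. A push is the composition of two homeomorphisms, both supported in small disjoint neighbourhoods of the outermost discs. The first fixes $c$ and squeezes the discs into a fixed collar of $c$, and the second is supported in this collar.

\medskip
\noindent(a) \emph{Surfaces with boundary.} Let $c$ be a union of disjoint arcs that cuts $M$ into a disc, and let $c'$ be a parallel copy of $c$. Add to $\mathcal U$ the interiors of $M\setminus c$, of $M\setminus c'$, and of collars of the arcs of $c$. By Alexander's trick, a push across $c$ costs at most $2$.

The lifts of $c$ are dual to a tree. Each lift of an arc of $f(c')$ describes a closed walk in this tree, which stays within a distance $\preceq\|F\|$ of its initial vertex. If the walk is not constant, every visit to a vertex at maximal distance is a return. So by pushing once on each side of each arc of $c$ in turn, we reduce the maximal distance of every non-constant walk. After a cost $\preceq\|F\|$, the arcs $f(c')$ are therefore disjoint from $c$.

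A homeomorphism of the disc $M\setminus c$ now makes $f$ equal to the identity on $c'$, and then $f$ is supported in the disc $M\setminus c'$. Since $\partial M\neq\varnothing$, the element $F$ is determined by $f$, and the lemma follows in this case. The triangulation may be taken to subdivide any given one. So the families obtained by applying~(a) to the finitely many collars and cut surfaces below may all be added to $\mathcal U$.

\medskip
For closed surfaces, we choose a two-sided simple closed geodesic $a$, an annulus $A$ with core $a$, and lifts $\widetilde a\subset\widetilde A$. In~(b) and~(c) we move the line $\gamma=F(\widetilde a)$ into the interior of $\widetilde A$ at a cost $\preceq\|F\|$. In~(d) we conclude.

\medskip
\noindent(b) \emph{The torus and the Klein bottle.} Changing the metric only affects the constants. So we may suppose that $E=\R^2$, and that the covering group is generated by $(x,y)\mapsto(x,y+2)$ and $(x,y)\mapsto(x+1,\pm y)$. Let $c$ and $c'$ be the images of the lines $x\in\Z$ and $y\in\Z+\frac12$ respectively. Let $A$ be the annulus obtained by cutting along $c$, and let $\widetilde a$ be the line $x=\frac12$. Cutting along $c'$ yields two annuli or two M\"obius bands. They are covered by the horizontal strips $|y-k|<\frac12$, with $k$ even for one and odd for the other.

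Orient $\gamma$ upwards and put it in general position. Let $w+1$ be the number of vertical strips $j<x<j+1$ that it visits. Let $(k_s)_{s\in\Z}$ be the sequence of horizontal strips that it visits, and put
\[
\eta=\max_{s\leq s'}\,(k_s-k_{s'}).
\]
Then $w+\eta\preceq\|F\|$. We claim that if $w>0$, then $w+\eta$ can be reduced at bounded cost. A push across $c$ replaces arcs of $\gamma$ by vertical segments between their ends, so it does not increase $\eta$. Likewise, a push across $c'$ does not increase $w$. By~(a), a push whose returns have bounded diameter has bounded cost.

Suppose first that every subarc of $\gamma$ contained in a vertical strip has height less than $10$. Push the returns that lie to the right of $c$. This has bounded cost, and it removes all visits to the rightmost strip, so $w$ decreases.

Now suppose that a subarc $\sigma$ in a vertical strip has height at least $10$. Then $\eta>0$, for otherwise $(k_s)$ would be increasing, $\sigma$ would contain a full period of $\gamma$, and $w$ would be zero. Moreover, every subarc of $\gamma$ of height at most $3$ has width less than $10$. If not, two of its translates by $2\Z^2$, with different horizontal components, would meet $\sigma$. This is impossible, because $\gamma+(2i,2j)=F(\widetilde a+(2i,2j))$ is disjoint from $\gamma$ when $i\neq0$.

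In this case, push the returns in the even horizontal strips, and then those in the odd ones. Each of these returns comes from a subarc of the original $\gamma$ of height at most $3$, so the cost is bounded. After the first push all local maxima of $(k_s)$ are odd, and the second push deletes them. Every surviving term therefore had a larger neighbour, and so $\eta$ decreases. This proves the claim.

When $w=0$, the line $\gamma$ lies in a vertical strip at a distance $\preceq\|F\|$ from $\widetilde A$. We move it into $\widetilde A$ using a power of the fixed element $(x,y)\mapsto(x+1,y)$ of $\Li(M)$.

\medskip
\noindent(c) \emph{Closed hyperbolic surfaces.} The surface contains a one-holed torus, and hence a two-sided simple closed geodesic $a$. Let $A$ be a collar of $a$. Choose embedded round discs $\Delta_1,\ldots,\Delta_k$ of a small radius $2r$, each contained in a member of $\mathcal U$, such that the concentric discs of radius $r$ cover $M$.

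Make $f(a)$ piecewise geodesic. Being simple and essential, it meets the interior of $\Delta_j$ in finitely many arcs, each with distinct ends, and no two with the same pair of ends. The chords with the same ends have disjoint interiors. So a homeomorphism supported in $\Delta_j$ replaces these arcs by the chords. Do this for $j=1,\ldots,k$ in turn, and let $\gamma=\gamma_0,\gamma_1,\ldots,\gamma_k$ be the resulting lines in $E$.

Put $\theta(z)=\sinh\dist(z,\widetilde a)$. Along a unit-speed geodesic, the signed version of $\theta$ satisfies $\theta''=\theta$. So if we start from a point $z$ of a geodesic, then in one of the two directions we have
\begin{equation}\label{eq:cosh}
\theta\geq\theta(z)\cosh t\quad\text{at distance $t$, for all $t\geq0$.}
\end{equation}
In particular, if $K$ is the maximum of $\theta$ on $\gamma_0$, then $\theta\leq K$ on every $\gamma_j$. We claim that $\theta\leq K/\cosh(r/k)$ on $\gamma_k$.

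Suppose that this fails at $z_k\in\gamma_k$. Define points $z_j\in\gamma_j$ by descending induction. If $z_j$ lies on a chord created at step $j$, let $z_{j-1}$ be the end of this chord in the direction given by~\eqref{eq:cosh}. Otherwise let $z_{j-1}=z_j$. Then $\theta(z_{j-1})\geq\theta(z_j)>K/\cosh(r/k)$, and so $\dist(z_j,z_{j-1})<r/k$ by~\eqref{eq:cosh}. Thus all the $z_j$ are at distance less than $r$ from $z_k$. For some $j$, the point $z_k$ is within $r$ of the centre of a lift of $\Delta_j$. Both $z_j$ and $z_{j-1}$ are then interior to this lift. But the former fact implies that $z_j$ lies on a chord created at step $j$, so that $z_{j-1}$ lies on the boundary of the lift. This contradiction proves the claim.

Since initially $\log K\preceq\|F\|$, repeating the process $\preceq\|F\|$ times moves $\gamma$ into the interior of $\widetilde A$.

\medskip
\noindent(d) \emph{Conclusion for closed surfaces.} Identify $\widetilde A$ with $[-1,1]\times\R$, so that $\widetilde a=\{0\}\times\R$ and the stabiliser of $\widetilde A$ is generated by a vertical translation $\tau$. Let $o=(1,0)$. Let $\sigma'$ be the horizontal segment from $o$ to the first point $F(z)$ at which it meets $\gamma$, and let $\sigma$ be the straight segment from $o$ to $z\in\widetilde a$. The Jordan curves
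\[
[o,\tau o]\cup\sigma\cup[z,\tau z]\cup\tau\sigma
\qquad\text{and}\qquad
[o,\tau o]\cup\sigma'\cup F([z,\tau z])\cup\tau\sigma'
\]
both contain $o$ and have diameter $\preceq\|F\|$. They enclose fundamental domains for $\tau$ in the parts of $\widetilde A$ to the right of $\widetilde a$ and of $\gamma$ respectively.

By the Schoenflies theorem, there is a homeomorphism between these domains that is the identity on $[o,\tau o]$, agrees with $F$ on $[z,\tau z]$, and is compatible with $\tau$ on the other two sides. Extend it periodically, and do the same on the left. We obtain $F_1\in\Li(A)$ that agrees with $F$ on $\widetilde a$ and satisfies $\|F_1\|\preceq\|F\|$. Regard $F_1$ as an element of $\Li(M)$ supported over $A$.

The element $F_1^{-1}F$ preserves the orientation of $E$ and fixes the preimage of $a$ pointwise, so it preserves each complementary component. The closures of these components are convex, and are universal coverings of the pieces obtained by cutting $M$ along $a$. Applying~(a) to $F_1$ on $A$, and to $F_1^{-1}F$ on these pieces, completes the proof.
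\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
By Lemma~\ref{lem:frag}, $\beta$ is a concatenation of $\preceq\disp(\beta)$ paths in $D_n(\operatorname{int}M)$, along each of which only the points in some $U\in\mathcal U$ move. Define the \emph{type} of a configuration to be the list of the numbers of its points in the open simplices. Choose one \emph{standard} configuration of each type, including $X$. Any configuration can be joined to a standard one by a path along which each point stays in its open simplex.

Inserting such paths and their inverses, we may suppose that each of our paths joins two standard configurations, and that along it each point stays either in $U$ or in a single open simplex outside $U$. For each $U$ and each pair of standard configurations, fix one path of this kind if there is one. Each of our paths is then homotopic to a loop of the same kind, followed by one of finitely many fixed paths.

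Configuration spaces of open intervals are contractible. So such a loop is a product of at most $n$ braids, each of which takes place in $U$ or in an open triangle while the other points are stationary. Once the standard configurations have been joined to $X$ by fixed paths, these braids lie in finitely many subgroups of $B_n(M)$. Each of these subgroups is conjugate into $H$, since it is supported in a closed disc that can be enlarged to contain all $n$ points. Collecting the fixed paths and the conjugating elements into $\Sigma$ gives~\eqref{eq:decomp}.
\end{proof}

\section{Rectangles in mapping class groups and polygons in hyperbolic spaces}\label{sec:rect}

In this section, we prove two lemmas that will be applied to~\eqref{eq:decomp}. The first allows us to cancel parts of two factors that undo one another. The second bounds the total length of the factors when no such cancellation remains. We write $x\approx y$ if the distance between $x$ and $y$ is uniformly bounded.

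\subsection{Subsurface projections and medians}

Let $S$ be an orientable surface of genus $g$ with $b$ punctures, where $3g-3+b\geq3$. Let $\G$ be its extended mapping class group, with a left-invariant word metric. A \emph{domain} is an isotopy class of connected essential subsurfaces other than pairs of pants; annuli and $S$ itself are allowed. Inclusion and disjointness are understood up to isotopy. A multicurve \emph{cuts} a domain if it cannot be isotoped off it.

The curve graphs $\mathcal C(V)$ of the domains are uniformly hyperbolic~\cite{MM1}. Fix a marking $\nu$ of $S$. For $x\in\G$, let $\pi_V(x)\in\mathcal C(V)$ be a point of the subsurface projection of $x(\nu)$~\cite{MM2}, and define $\pi_V(\sigma)$ similarly for a multicurve $\sigma$ that cuts $V$. We write $d_V$ for the distance between projections. The maps $\pi_V$ are uniformly Lipschitz, disjoint multicurves have uniformly close projections, and $d_{hV}(hx,hy)\approx d_V(x,y)$ for $h\in\G$. We shall use the following known facts.

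\begin{enumerate}[(M1)]
\item Let $W$ be an essential subsurface, possibly empty or disconnected, and let $\G(W)$ be the group of mapping classes supported in $W$. Then $\G(W)$ is undistorted in $\G$, and $d_V(1,x)$ is bounded for $x\in\G(W)$ and $V\not\subset W$. Conversely, for each $t$, the elements $x$ such that $d_V(1,x)\leq t$ for all $V\not\subset W$ lie within a bounded distance of $\G(W)$.

\item For each $t$, only finitely many multicurves $\sigma$ satisfy $d_V(1,\sigma)\leq t$ for every domain $V$ that they cut. This fact and (M1) are standard consequences of the distance formula~\cite[Theorem~6.12]{MM2} and the description of product regions in~\cite[Section~3]{BKMM}.

\item There exists $t_0$ such that if $Y$ and $V$ are domains, $\partial Y$ cuts $V$, and $d_Y(x,y)\geq t_0$, then $\pi_V(\partial Y)$ lies within $t_0$ of every geodesic from $\pi_V(x)$ to $\pi_V(y)$. This is the bounded geodesic image theorem~\cite{MM2} if $Y\subset V$, and Behrstock's inequality~\cite{Be} otherwise.

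\item For $x,y,z\in\G$, there is a \emph{median} $\mu(x,y,z)\in\G$ whose projection to each $\mathcal C(V)$ is uniformly close to a centre of the triangle with vertices $\pi_V(x),\pi_V(y),\pi_V(z)$~\cite{BM}. By (M1) with $W=\varnothing$, the median commutes with left multiplication up to bounded error, and bounded changes of $x,y,z$ move it by a bounded amount.

\item A finite-index subgroup $\G_0$ of $\G$ acts by isometries on finitely many hyperbolic geodesic spaces in such a way that the product of the orbit maps is a quasi-isometric embedding~\cite[Theorem~C]{BBF}, and each orbit map sends medians uniformly close to centres of triangles~\cite[Theorem~3.1]{HP}.
\end{enumerate}

Let $T$ be a set of representatives of the right cosets of $\G_0$. Extend each orbit map $\varphi$ of (M5) to $\G$ by putting $\varphi(ht)=\varphi(h)$ for $h\in\G_0$ and $t\in T$. Let $\varphi_1,\ldots,\varphi_l$ be the list of all the maps $x\mapsto\varphi(tx)$, where $t\in T$. These maps still send medians close to centres, and left multiplication permutes them up to isometries of their targets. Hence
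\[
\Lambda(x,y)=\sum_{k=1}^{l}\dist(\varphi_k(x),\varphi_k(y))
\]
is a left-invariant pseudometric on $\G$, and $\Lambda(x,y)\asymp|x^{-1}y|$.

We shall also use the following elementary remark. If an element of $\G$ is within a bounded distance of each of finitely many fixed subgroups, then it is within a bounded distance of their intersection. Indeed, a bounded neighbourhood of a subgroup is a finite union of right cosets, and a non-empty intersection of right cosets is a right coset of the intersection.

\subsection{Rectangles}

A quadruple $(u,v,u',v')$ in $\G$ is a \emph{$\kappa$-rectangle} if for every domain $V$,
\[
\max\{d_V(u,v),d_V(u',v')\}\leq\kappa\quad\text{or}\quad\max\{d_V(u,u'),d_V(v,v')\}\leq\kappa.
\]
The first step of the next proof is the argument by which one bounds the rank of the median of $\G$; see Bowditch~\cite{Bo}.

\begin{lem}\label{lem:rect}
Let $K$ be a subgroup of $\G$, and let $\kappa\geq0$. There exists $r$ with the following property. Let $(u,v,u',v')$ be a $\kappa$-rectangle such that $u^{-1}v$ and $u'^{-1}v'$ lie within $\kappa$ of $K$. Then there exists $h\in uKu^{-1}\cap u'Ku'^{-1}$ such that $\dist(hu,v)\leq r$ and $\dist(hu',v')\leq r$.
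\end{lem}

\begin{proof}
Increasing $\kappa$ by a constant, we may suppose that $u=1$. Fix $t>2(t_0+\kappa)$. Let $W$ be the subsurface filled by the domains $Y$ with $d_Y(1,v)\geq t$, and let $W'$ be the subsurface filled by the domains $V$ with $d_V(1,u')\geq t$.

We first show that $W$ and $W'$ are disjoint. For $Y$ and $V$ as above, the definition of a rectangle gives $Y\neq V$, together with
\[
d_Y(u',v')\geq t-2\kappa,\qquad d_V(1,v)\leq\kappa,\qquad d_V(u',v')\leq\kappa.
\]
If $\partial Y$ cut $V$, then (M3) applied to the pairs $(1,v)$ and $(u',v')$ would give $d_V(1,u')\leq2(t_0+\kappa)<t$. So $\partial Y$ does not cut $V$, and by symmetry $\partial V$ does not cut $Y$. Hence $Y$ and $V$ are disjoint, and so are $W$ and $W'$.

Next, $W$ and $W'$ belong to a finite list that depends only on $t$. To see this, let $V$ be a domain cut by $\partial W$. Then $V\not\subset W$, so $d_V(1,v)<t$. Further, $V$ is contained in none of the domains $Y$ that fill $W$, and it is not disjoint from all of them. So $\partial Y$ cuts $V$ for one of them, and (M3) gives $d_V(1,\partial Y)\leq t+t_0$. As $\partial Y$ is disjoint from $\partial W$, it follows that $d_V(1,\partial W)$ is bounded. By (M2), there are finitely many possibilities for $\partial W$, and hence for $W$. The same argument applies to $W'$.

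By (M1), there now exist $g\in\G(W)$ and $k\in\G(W')$ with $g\approx v$ and $k\approx u'$, the bounds being uniform. These two elements commute. We claim that $gk\approx v'$. Let $V$ be a domain for which $d_V(1,u')$ and $d_V(v,v')$ are at most $\kappa$, and consider
\[
d_V(g,gk)\approx d_{g^{-1}V}(1,k).
\]
If $g^{-1}V\not\subset W'$, this is bounded by (M1). If $g^{-1}V\subset W'$, then $g$ fixes this domain, so $g^{-1}V=V$, and it is bounded because $k\approx u'$. In both cases,
\[
\pi_V(gk)\approx\pi_V(g)\approx\pi_V(v)\approx\pi_V(v').
\]
The remaining domains are treated by exchanging the r\^oles of $g$ and $k$. The claim follows from (M1) with $W=\varnothing$.

Finally, write $u'=kc$, where $|c|$ is bounded. Then $u'^{-1}v'\approx u'^{-1}kg=c^{-1}g$. So $g$ is close to $cK$, and hence to $cKc^{-1}$. It is also close to $K$, and it belongs to $\G(W)$. There are finitely many possibilities for $(W,c)$, so $g\approx h$ for some
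\[
h\in\G(W)\cap K\cap cKc^{-1}.
\]
Since $h$ commutes with $k$, it belongs to $kcKc^{-1}k^{-1}=u'Ku'^{-1}$. Moreover, $h\approx v$ and $hu'=khc\approx kg\approx v'$.
\end{proof}

\subsection{Polygons}

Consider a closed, oriented geodesic polygon whose sides, which may be degenerate, are coloured red or blue. Its \emph{excess} is the total length of its red sides minus that of its blue sides. Call it \emph{$C$-reduced} if any two distinct red sides $[a,b]$ and $[a',b']$ satisfy
\begin{equation}\label{eq:reduced}
\dist(a,b)+\dist(a',b')\leq\dist(a,b')+\dist(a',b)+C.
\end{equation}
In a tree, this says that the two sides do not run in opposite directions along a segment of length greater than $C/2$. The next result is a variant of the polygon lemmas of Gromov and Ol'shanskii~\cite{Gr,O}, and is proved by their method of cutting along short chords.

\begin{lem}\label{lem:polygon}
Given $\delta,C\geq0$, there exists $K$ such that every $C$-reduced polygon with $N\geq2$ sides in a geodesic space with $\delta$-slim triangles has excess at most $KN$.
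\end{lem}

\begin{proof}
We first bound the excess for a fixed $N$. By tree approximation~\cite{Gr}, we may suppose that the space is a tree, at the price of errors that depend only on $N$ and $\delta$. A generic point is crossed equally often in both directions. Suppose that it is crossed by $r_+$ and $r_-$ red sides in the two directions, and by $b$ blue sides in all. Then
\[
r_++r_--b\leq2\min(r_+,r_-)\leq2r_+r_-.
\]
Integrating over the tree and using~\eqref{eq:reduced}, we see that the excess is at most $N^2C$.

We now show by induction that the excess is at most $K(N-\sqrt N)$. Put $\lambda_N=2\delta\lceil\log_2N\rceil+4\delta$, and choose $N_0\geq8$ such that $\frac13\sqrt N-4\geq2\lambda_N$ for all $N>N_0$. By the first paragraph, we may choose $K\geq1$ so that the assertion holds for $2\leq N\leq N_0$.

Let $N>N_0$. Divide the polygon into four consecutive chains, each with at least $\lfloor N/4\rfloor$ sides, and join the ends of each chain by a geodesic. In the resulting quadrilateral, some pair of opposite sides comes within $4\delta$. By repeated halving, each side of the quadrilateral lies within $\delta\lceil\log_2N\rceil$ of its chain. So two opposite chains are joined by a geodesic of length at most $\lambda_N$.

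Colour this geodesic blue and cut along it. By the triangle inequality, \eqref{eq:reduced} passes to subsegments, so we obtain two $C$-reduced polygons. Their numbers of sides satisfy $N_1+N_2=N+4$ and $N/4\leq N_i<N$. Hence $\sqrt{N_1}+\sqrt{N_2}\geq\frac43\sqrt N$, and the original excess is at most
\[
K\bigl(N+4-\tfrac43\sqrt N\bigr)+2\lambda_N\leq K(N-\sqrt N).\qedhere
\]
\end{proof}

\section{Word length and the braid groups of coverings}\label{sec:length}

In this section, we deduce Theorems~\ref{th:main} and~\ref{th:length} from a single inequality. Let $M$ be compact and connected with $\chi(M)\leq0$. Let $q\colon\widehat M\to M$ be a connected, finite, regular covering of degree at least $2$, with $\widehat M$ orientable, and let $\Gamma$ be its group of covering transformations. Put $S=\operatorname{int}(\widehat M)\setminus q^{-1}(X)$, and let $\G$ be the extended mapping class group of $S$. Let
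\[
\rho\colon B_n(M)\longrightarrow\G
\]
send a braid to the mapping class of its lift. The image of $\rho$ commutes with $\Gamma$.

\begin{prop}\label{prop:key}
For $\beta\in B_n(M)$, we have $|\beta|\preceq|\rho(\beta)|+\disp(\beta)$.
\end{prop}

If $n=1$, then $H$ is trivial and this follows from Proposition~\ref{prop:decomp}. So suppose that $n\geq2$, in which case $S$ satisfies the hypothesis of Section~\ref{sec:rect}. We begin with three properties of $H$. Put $H_0=H\cap P_n(M)$.

\begin{lem}\label{lem:H}\mbox{}
\begin{enumerate}[(a)]
\item For $g\in H$, we have $|g|\preceq|\rho(g)|$.
\item If $x,y\in H$ and $z\in B_n(M)$, then $\mu(\rho(x),\rho(y),\rho(z))$ is uniformly close to $\rho(H)$.
\item If $h_1$ and $h_2$ each belong to a conjugate of $H_0$, and $\rho(h_1)=\rho(h_2)$, then $h_1=h_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=q^{-1}(\Delta\setminus X)$. Since $\widehat M$ is neither a disc nor a sphere, the boundary curves of $W$ are essential and pairwise non-isotopic in $S$. So $\G(W)$ is the direct product of one copy of $B_n$ for each component of $W$~\cite{PR}. The group $\Gamma$ permutes these factors simply transitively, and $B_n\to H\to\G(W)$ is the corresponding diagonal embedding. Part~(a) then follows from (M1). We also see that $\rho(H)=\G(W)\cap Z$, where $Z$ is the centraliser of $\Gamma$ in $\G$.

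For~(b), let $w$ denote the median. If $V\not\subset W$, then $\pi_V(\rho(x))\approx\pi_V(1)\approx\pi_V(\rho(y))$, so $\pi_V(w)\approx\pi_V(1)$. By (M1), $w$ is close to $\G(W)$. For $\gamma\in\Gamma$, we have $\gamma\rho(x)=\rho(x)\gamma\approx\rho(x)$, and likewise for $y$ and $z$. Hence $\gamma w\approx w$ by (M4). The tuple $(w^{-1}\gamma w)_{\gamma\in\Gamma}$ thus takes only finitely many values, so $w$ lies in one of finitely many right cosets of $Z$. Therefore $w$ is close to $\G(W)\cap Z$.

For~(c), the braid $h_1h_2^{-1}$ is pure and its strings are null-homotopic loops. The same is true of its lift to $\widehat M$, whose mapping class is trivial. By Birman's exact sequence~\cite{Bi}, a non-trivial braid on $\widehat M$ can have trivial mapping class only if $\widehat M$ is a torus or an annulus and the braid is traced out by an essential loop of translations. The strings of such a braid are essential. So the lift of $h_1h_2^{-1}$ is trivial, and $h_1=h_2$ by~\cite[Theorem~1]{GG}.
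\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We apply $\Lambda$, $\mu$, $\pi_V$, $\varphi_k$ and $\approx$ to braids by way of $\rho$. Take a decomposition~\eqref{eq:decomp} of $\beta$, and put
\[
a_i=g_0s_1\cdots g_{i-1}s_i,\qquad b_i=a_ig_i,\qquad L=\sum_{i=0}^m\Lambda(a_i,b_i).
\]
Thus $a_0=1$ and $b_m=\beta$. Keeping $m$ and $s_1,\ldots,s_m$ fixed, choose the decomposition so that $L$ is within $1$ of its infimum. All bounds below are independent of $\beta$ and $m$.

Fix $i<j$. By Lemma~\ref{lem:H}(b), there exist $u,v\in a_iH$ and $u',v'\in a_jH$ such that
\begin{align*}
u&\approx\mu(a_i,b_i,b_j),& v&\approx\mu(u,b_i,a_j),\\
u'&\approx\mu(a_j,b_j,u),& v'&\approx\mu(a_j,b_j,v).
\end{align*}
In a tree, these formulae have the following meaning. The points $a_i,u,v,b_i$ lie in this order on a geodesic, as do $a_j,v',u',b_j$. If the two geodesics traverse a non-degenerate segment in opposite directions, then their intersection is $[u,v]$, and $u'=u$, $v'=v$. Otherwise $u=v$ and $u'=v'$.

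By tree approximation, the same description holds up to a uniform error for the images of our eight points under any $\pi_V$ or $\varphi_k$. Using the $\pi_V$, we see that $\rho$ sends $(u,v,u',v')$ to a $\kappa$-rectangle for a uniform $\kappa$. Using the $\varphi_k$, we obtain
\begin{equation}\label{eq:additive}
\begin{aligned}
\Lambda(a_i,b_i)&\approx\Lambda(a_i,u)+\Lambda(u,v)+\Lambda(v,b_i),\\
\Lambda(a_j,b_j)&\approx\Lambda(a_j,v')+\Lambda(v',u')+\Lambda(u',b_j).
\end{aligned}
\end{equation}

The elements $u^{-1}v$ and $u'^{-1}v'$ belong to $H$, in which $H_0$ has finite index. So we may apply Lemma~\ref{lem:rect} with $K=\rho(H_0)$. By Lemma~\ref{lem:H}(c), the resulting mapping class is the image of a braid
\[
h\in uH_0u^{-1}\cap u'H_0u'^{-1}\subset a_iHa_i^{-1}\cap a_jHa_j^{-1},
\]
and we have $hu\approx v$ and $hu'\approx v'$.

Multiply the points $b_i,a_{i+1},b_{i+1},\ldots,a_j$ on the left by $h^{-1}$. This replaces $g_i$ by $a_i^{-1}h^{-1}b_i\in H$ and $g_j$ by $a_j^{-1}hb_j\in H$, and changes no other factor. We thus obtain another decomposition of $\beta$ with the same $s_1,\ldots,s_m$. By~\eqref{eq:additive}, there is a uniform constant $C_1$ such that
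\begin{align*}
\Lambda(a_i,h^{-1}b_i)&\leq\Lambda(a_i,u)+\Lambda(hu,v)+\Lambda(v,b_i)\leq\Lambda(a_i,b_i)-\Lambda(u,v)+C_1,\\
\Lambda(h^{-1}a_j,b_j)&\leq\Lambda(a_j,v')+\Lambda(v',hu')+\Lambda(u',b_j)\leq\Lambda(a_j,b_j)+C_1.
\end{align*}
Our choice of decomposition therefore forces $\Lambda(u,v)\leq2C_1+1$.

Now fix $k$, and consider the polygon whose successive vertices are the images of $a_0,b_0,\ldots,a_m,b_m$ under $\varphi_k$. Colour the sides $[\varphi_k(a_i),\varphi_k(b_i)]$ red and the others blue. For every pair $i<j$, we have just bounded the distance from $\varphi_k(u)$ to $\varphi_k(v)$. By the description in trees, the polygon is thus $C_2$-reduced for a uniform $C_2$. Applying Lemma~\ref{lem:polygon} and summing over $k$, we find a uniform $C_3$ such that
\[
L\leq\Lambda(1,\beta)+\sum_{i=1}^m\Lambda(1,s_i)+C_3(m+1)\preceq|\rho(\beta)|+m.
\]
Finally, $|g_i|\preceq\Lambda(a_i,b_i)$ by Lemma~\ref{lem:H}(a). Hence
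\[
|\beta|\preceq L+m\preceq|\rho(\beta)|+\disp(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:length}]
Homomorphisms between finitely generated groups are Lipschitz, so $|\overline\beta|+\disp(\beta)\preceq|\beta|$ by~\eqref{eq:easy}.

For the converse, choose a covering $\widehat M$ as above. The elements of $\mcg(M,n)$ that lift to $S$ form a subgroup of finite index containing $\overline\beta$. Write $\overline\beta$ as a word of length $\preceq|\overline\beta|$ in generators of this subgroup. Lifting each letter, we obtain $\rho(\beta)$ up to an element of the finite group $\Gamma$. So $|\rho(\beta)|\preceq|\overline\beta|$, and the result follows from Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The homomorphism $\psi$ is Lipschitz, and it is injective~\cite{GG}. It thus suffices to prove that $|\beta|\preceq|\psi(\beta)|$. We may suppose that $d\geq2$. Replacing the punctures of $M$ and $\widetilde M$ by boundary components changes neither the braid groups nor $\psi$, so we may also suppose that $M$ is compact.

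If $\chi(M)>0$, then $M$ is the projective plane and $\widetilde M$ is the sphere. The map $\beta\mapsto\overline\beta$ is then surjective with finite kernel~\cite{Sc}. By Theorem~\ref{th:known}(b),
\[
|\beta|\preceq|\overline\beta|\preceq|\overline{\psi(\beta)}|\preceq|\psi(\beta)|.
\]

If $\chi(M)\leq0$, choose the regular orientable covering $\widehat M\to M$ so that it factors through $\widetilde M$. Then $\rho$ factors through $\psi$, so $|\rho(\beta)|\preceq|\psi(\beta)|$. By Lemma~\ref{lem:cover} and~\eqref{eq:easy}, we also have $\disp(\beta)\preceq\disp(\psi(\beta))\preceq|\psi(\beta)|$. Proposition~\ref{prop:key} now gives $|\beta|\preceq|\psi(\beta)|$.
\end{proof}

\begin{thebibliography}{CHJMQ}
{\small

\bibitem[A]{A} E.~Artin, Theorie der Z\"opfe, \emph{Abh.\ Math.\ Sem.\ Univ.\ Hamburg} \textbf{4} (1925), 47--72.

\bibitem[Be]{Be} J.~Behrstock, Asymptotic geometry of the mapping class group and Teichm\"uller space, \emph{Geom.\ Topol.} \textbf{10} (2006), 1523--1578.

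\bibitem[BKMM]{BKMM} J.~Behrstock, B.~Kleiner, Y.~Minsky and L.~Mosher, Geometry and rigidity of mapping class groups, \emph{Geom.\ Topol.} \textbf{16} (2012), 781--888.

\bibitem[BM]{BM} J.~Behrstock and Y.~Minsky, Centroids and the rapid decay property in mapping class groups, \emph{J.~London Math.\ Soc.} \textbf{84} (2011), 765--784.

\bibitem[BBF]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ.\ Math.\ IH\'ES} \textbf{122} (2015), 1--64.

\bibitem[Bi]{Bi} J.~S.~Birman, Mapping class groups and their relationship to braid groups, \emph{Comm.\ Pure Appl.\ Math.} \textbf{22} (1969), 213--238.

\bibitem[Bo]{Bo} B.~H.~Bowditch, Coarse median spaces and groups, \emph{Pacific J.\ Math.} \textbf{261} (2013), 53--93.

\bibitem[BFP]{BFP} N.~Broaddus, B.~Farb and A.~Putman, Irreducible Sp-representations and subgroup distortion in the mapping class group, \emph{Comment.\ Math.\ Helv.} \textbf{86} (2011), 537--556.

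\bibitem[CHJMQ]{CHJMQ} N.~Colin, R.~Hidalgo, R.~Jim\'enez Rolland, I.~Morales and S.~Quispe, Birman--Hilden theory for big mapping class groups, preprint (2026), arXiv:2601.09897.

\bibitem[EK]{EK} R.~D.~Edwards and R.~C.~Kirby, Deformations of spaces of imbeddings, \emph{Ann.\ Math.} \textbf{93} (1971), 63--88.

\bibitem[E]{E} D.~B.~A.~Epstein, Curves on $2$-manifolds and isotopies, \emph{Acta Math.} \textbf{115} (1966), 83--107.

\bibitem[FN]{FN} R.~H.~Fox and L.~Neuwirth, The braid groups, \emph{Math.\ Scand.} \textbf{10} (1962), 119--126.

\bibitem[GG]{GG} D.~L.~Gon\c{c}alves and J.~Guaschi, Embeddings of the braid groups of covering spaces, classification of the finite subgroups of the braid groups of the real projective plane, and linearity of braid groups of low-genus surfaces, arXiv:0906.2766; published as Surface braid groups and coverings, \emph{J.~London Math.\ Soc.} \textbf{85} (2012), 855--868.

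\bibitem[Gr]{Gr} M.~Gromov, Hyperbolic groups, in \emph{Essays in group theory}, MSRI Publ.\ \textbf{8}, Springer, 1987, 75--263.

\bibitem[HP]{HP} M.~Hagen and H.~Petyt, Projection complexes and quasimedian maps, \emph{Algebr.\ Geom.\ Topol.} \textbf{22} (2022), 3277--3304; arXiv:2108.13232.

\bibitem[H1]{H1} M.-E.~Hamstrom, The space of homeomorphisms on a torus, \emph{Illinois J.\ Math.} \textbf{9} (1965), 59--65.

\bibitem[H2]{H2} M.-E.~Hamstrom, Homotopy properties of the space of homeomorphisms on $P^2$ and the Klein bottle, \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{120} (1965), 37--45.

\bibitem[H3]{H3} M.-E.~Hamstrom, Homotopy groups of the space of homeomorphisms on a $2$-manifold, \emph{Illinois J.\ Math.} \textbf{10} (1966), 563--573.

\bibitem[HS]{HS} J.~Hass and P.~Scott, Shortening curves on surfaces, \emph{Topology} \textbf{33} (1994), 25--43.

\bibitem[KK]{KK} T.~Katayama and E.~Kuno, The mapping class group of a nonorientable surface is quasi-isometrically embedded in the mapping class group of the orientation double cover, \emph{Groups Geom.\ Dyn.} \textbf{18} (2024); arXiv:2101.11839.

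\bibitem[MM1]{MM1} H.~Masur and Y.~Minsky, Geometry of the complex of curves I: Hyperbolicity, \emph{Invent.\ Math.} \textbf{138} (1999), 103--149.

\bibitem[MM2]{MM2} H.~Masur and Y.~Minsky, Geometry of the complex of curves II: Hierarchical structure, \emph{Geom.\ Funct.\ Anal.} \textbf{10} (2000), 902--974.

\bibitem[Mi]{Mi} E.~Militon, Distortion elements for surface homeomorphisms, \emph{Geom.\ Topol.} \textbf{18} (2014), 521--614; numbering as in arXiv:1207.0291.

\bibitem[O]{O} A.~Yu.~Ol'shanskii, Periodic quotient groups of hyperbolic groups, \emph{Mat.\ Sb.} \textbf{182} (1991), 543--567.

\bibitem[PR]{PR} L.~Paris and D.~Rolfsen, Geometric subgroups of mapping class groups, \emph{J.~Reine Angew.\ Math.} \textbf{521} (2000), 47--83.

\bibitem[RS]{RS} K.~Rafi and S.~Schleimer, Covers and the curve complex, \emph{Geom.\ Topol.} \textbf{13} (2009), 2141--2162.

\bibitem[Sc]{Sc} G.~P.~Scott, Braid groups and the group of homeomorphisms of a surface, \emph{Proc.\ Camb.\ Phil.\ Soc.} \textbf{68} (1970), 605--617.

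}
\end{thebibliography}

\end{document}
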